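\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem*{claim}{Claim}

\title[Iterating strongly $\kappa^+$-cc forcing]{A short proof of the iteration theorem for strongly $\kappa^+$-cc forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cummings, D\v{z}amonja and Neeman proved that the strong $\kappa^+$-chain condition is preserved by ${<}\kappa$-support iterations of well met posets in which small directed sets have greatest lower bounds. We give a short direct proof that uses no auxiliary models and no infinite meets. It also shows that their hypothesis on directed sets can be weakened to $\kappa$-closure.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kappa$ is uncountable and $\kappa^{<\kappa}=\kappa$, so $\kappa$ is regular. Forcing posets have a largest element $1$, and $q\le p$ means that $q$ is stronger than $p$. A poset is \emph{well met} if any two compatible conditions $p,q$ have a greatest lower bound $p\wedge q$.

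A model $M\prec H_\theta$ is \emph{good} for a poset $\QQ$ if $\kappa,\QQ\in M$, $|M|=\kappa$ and ${}^{<\kappa}M\subseteq M$. A \emph{residue} of $q\in\QQ$ for $M$ is a condition $r\in\QQ\cap M$ such that every $s\le r$ in $\QQ\cap M$ is compatible with $q$. The poset $\QQ$ is \emph{strongly $\kappa^+$-cc} if, for all large $\theta$ and all $M\prec H_\theta$ that are good for $\QQ$, every condition has a residue for $M$ \cite[Definition~3]{CDN}.

\begin{theorem}[Cummings--D\v{z}amonja--Neeman \cite{CDN}]\label{old}
Let $\PP$ be a ${<}\kappa$-support iteration in which each iterand is forced
\begin{enumerate}
\item[(i)] to be strongly $\kappa^+$-cc,
\item[(ii)] to be well met, and
\item[(iii)] to have greatest lower bounds for all directed subsets of size less than $\kappa$.
\end{enumerate}
Then $\PP$ is strongly $\kappa^+$-cc.
\end{theorem}

\subsection*{Previous work}
The only earlier proof of Theorem~\ref{old} that we know is the original one. Given a good model $M$, it builds a chain of small elementary submodels with union $H\ni M$, together with an $H$-generic filter $g$. It then shows, using suitable dense sets in $H$, that the greatest lower bound of $g\cap M$ is a residue of the greatest lower bound of $g$. A related argument of Asper\'o, Cox, Karagila and Weiss \cite{ACKW}, for iterations with side conditions, also uses infinite meets.

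Theorem~\ref{old} is an analogue of Shelah's theorem \cite{Sh78} on iterating $\kappa$-closed well met posets with the stationary $\kappa^+$-cc. Cummings, D\v{z}amonja, Magidor, Morgan and Shelah \cite[Theorem~1.2]{CDMMS} weakened ``well met'' in that theorem to a property called countable parallel closure.

\subsection*{What is new}
We prove Theorem~\ref{old} by working with $M$ alone. A single application of distributivity collects residues for the coordinates of a condition into one condition of $M$. We repeat this $\omega$ times and show that \emph{any} lower bound in $M$ of the resulting conditions is a residue. Elementarity supplies such a bound.

The argument needs only the following special case of countable parallel closure:
\begin{itemize}
\item[$(*)$] If $q_0\ge q_1\ge\cdots$ and $s$ is compatible with every $q_n$, then $\{s\}\cup\{q_n:n<\omega\}$ has a lower bound.
\end{itemize}
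It therefore proves a stronger statement at no extra cost.

\begin{theorem}\label{new}
Let $\PP$ be a ${<}\kappa$-support iteration that adds no new sequences of ordinals of length less than $\kappa$. If each iterand is forced to be strongly $\kappa^+$-cc and to satisfy $(*)$, then $\PP$ is strongly $\kappa^+$-cc.
\end{theorem}

\section{Conventions and standard facts}

Let $\PP=\PP_\gamma$ have iterands $\dot\QQ_\alpha$ for $\alpha<\gamma$. As usual, a condition $p$ assigns to each $\alpha<\gamma$ a $\PP_\alpha$-name $p(\alpha)$ for an element of $\dot\QQ_\alpha$, and is trivial outside a set $\supp(p)$ of size less than $\kappa$. We have $q\le p$ if and only if $q\res\alpha\Vdash q(\alpha)\le p(\alpha)$ for all $\alpha$. We take $\theta$ to be regular, and models good for $\PP$ to contain the sequence of iterands.\footnote{These conventions do not change the notion of strong $\kappa^+$-cc, and neither does adding a wellordering to $H_\theta$ as in \cite{CDN}. Suppose residues exist for all good $N\prec\mathfrak A$, where $\mathfrak A$ expands $(H_\lambda,\in)$ by finitely many predicates and constants, $\lambda$ is regular and $\kappa,\QQ\in H_\lambda$. For any large $\theta$, every good $M\prec(H_\theta,\in)$ contains some such pair $\lambda,\mathfrak A$ by elementarity. Then $N=M\cap H_\lambda\prec\mathfrak A$ is good, and $N\cap\QQ=M\cap\QQ$.}

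Besides the forcing theorem and the maximum principle, we use two textbook facts; see \cite{Cu} and \cite[Chapter~III]{PIF}.
\begin{enumerate}
\item[(F1)] For regular $\lambda\le\kappa$, a ${<}\kappa$-support iteration of $\lambda$-closed posets is $\lambda$-closed, and so adds no new sequences of ordinals of length less than $\lambda$. Here $\lambda$-closed means that decreasing sequences of length less than $\lambda$ have lower bounds.
\item[(F2)] If $\QQ\in M\prec H_\theta$ and $G$ is $\QQ$-generic over $V$, then $M[G]\prec H_\theta^{V[G]}$, where $M[G]$ is the set of values of the $\QQ$-names in $M$.
\end{enumerate}

\section{The proof}

\begin{proof}[Proof of Theorem~\ref{new}]
Fix $\theta$ large enough for $\PP$ and forced to be large enough for every iterand. Let $M\prec H_\theta$ be good for $\PP$.

For $\alpha\in M\cap\gamma$, the model $M[G_\alpha]$ is good for $\QQ_\alpha$ in $V[G_\alpha]$. Indeed, it is elementary by (F2), and it is closed under ${<}\kappa$-sequences because any ${<}\kappa$-sequence of names from $M$ lies in $V$, hence in $M$. So every condition of $\QQ_\alpha$ has a residue for $M[G_\alpha]$. Residues in $\QQ_\alpha$ will always refer to this model.

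\begin{claim}
For every $p\in\PP$ there are $r\in\PP\cap M$ and $p'\le p,r$ such that
\[
p'\res\alpha\Vdash\text{``$r(\alpha)$ is a residue of $p(\alpha)$''}\qquad\text{for all }\alpha\in M\cap\gamma.
\]
\end{claim}

Let $A=\supp(p)\cap M$. For $\alpha\in A$, let $\rho_\alpha$ name a residue of $p(\alpha)$, and let $q(\alpha)$ name a common extension of $p(\alpha)$ and $\rho_\alpha$. Put $q(\alpha)=p(\alpha)$ elsewhere, so that $q\le p$.

In any extension by $\PP$, each $\rho_\alpha$ has the same value as some $\PP_\alpha$-name $r(\alpha)\in M$. By mixing with $1$ inside $M$, we may take $r(\alpha)$ to be a name for an element of $\dot\QQ_\alpha$. Since $|A|<\kappa$, the sequence $\langle r(\alpha):\alpha\in A\rangle$ lies in $V$, hence in $M$. Padded with trivial coordinates, it is a condition in $\PP\cap M$. By the forcing theorem, there are therefore $r\in\PP\cap M$, trivial outside $A$, and $p'\le q$ forcing $r(\alpha)=\rho_\alpha$ for all $\alpha\in A$. As these are $\PP_\alpha$-names,
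\[
p'\res\alpha\Vdash p'(\alpha)\le q(\alpha)\le\rho_\alpha=r(\alpha)\qquad\text{for all }\alpha\in A.
\]
Thus $p'\le r$, and the residue requirement holds on $A$. At the other coordinates in $M$, both $p$ and $r$ are trivial. This proves the Claim.

\medskip

Now let $p_0\in\PP$ be arbitrary. Recursively apply the Claim to $p_n$ to obtain $r_n\in\PP\cap M$ and $p_{n+1}\le p_n,r_n$. By $(*)$ with $s=1$ and (F1), $\PP$ is countably closed. So the $p_n$ have a lower bound, which is also a lower bound of the $r_n$. Since $\langle r_n:n<\omega\rangle\in M$, by elementarity the $r_n$ have a lower bound $r\in\PP\cap M$. We show that $r$ is a residue of $p_0$.

Let $s\le r$ be in $\PP\cap M$. Then $\supp(s)\subseteq M$, because $\supp(s)\in M$ has size less than $\kappa$ and $\kappa\subseteq M$. We define a condition $t$ below $s$ and all the $p_n$ by recursion on coordinates. We keep $t$ trivial outside $\supp(s)\cup\bigcup_n\supp(p_n)$. This set has size less than $\kappa$, so there is nothing to do at limit stages.

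Suppose $t\res\alpha$ is below $s\res\alpha$ and every $p_n\res\alpha$. Then it forces that $\langle p_n(\alpha):n<\omega\rangle$ is decreasing. It also forces that $s(\alpha)$ is compatible with each $p_n(\alpha)$. For $\alpha\notin M$ this holds because $s(\alpha)$ is trivial. For $\alpha\in M$ it holds because
\begin{itemize}
\item the name $s(\alpha)$ is in $M$, so its value is in $M[G_\alpha]$;
\item $s\res\alpha$ forces $s(\alpha)\le r_n(\alpha)$; and
\item $p_{n+1}\res\alpha$ forces that $r_n(\alpha)$ is a residue of $p_n(\alpha)$.
\end{itemize}
By $(*)$, we may choose a name $t(\alpha)$ that $t\res\alpha$ forces to be below $s(\alpha)$ and every $p_n(\alpha)$. This completes the recursion, and $t\le s,p_0$ as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{old}]
By (iii) the iterands are $\kappa$-closed, so by (F1) $\PP$ adds no new ${<}\kappa$-sequences of ordinals. The iterands satisfy $(*)$: by (ii) the conditions $s\wedge q_n$ exist, and they form a decreasing sequence, which has a lower bound. So Theorem~\ref{new} applies.
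\end{proof}

\section{Comparison with the original proof}

The general plan of preparing an $\omega$-sequence of conditions and then amalgamating coordinatewise is that of Shelah \cite{Sh78}, and is also used in \cite{CDMMS} and \cite{CDN}. The ideas of extending a coordinate below its residue and of deciding a name in $M$ for that residue come from \cite{CDN}. Two changes remove the remaining apparatus of that paper.

First, the Claim extends all coordinates below their residues at once, and only then decides the names. Its output is already a condition of $\PP\cap M$. This replaces the chain of models, the filter $g$ and its analysis, the dense sets for individual coordinates, and the argument that locates the witnesses for those dense sets in $g\cap M$.

Second, we never look for a residue of a limit of the $p_n$. In \cite{CDN} that limit is fixed before $s$ is given, and the amalgamation relies on its being a greatest lower bound. Here the lower bound $t$ is chosen after $s$, and $r$ comes from elementarity. So infinite meets need not exist, and their preservation under iteration need not be proved.

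In particular, the deduction of Theorem~\ref{old} used (iii) only to obtain $\kappa$-closure. Hence the strong $\kappa^+$-cc is preserved under exactly Shelah's side hypotheses, that the iterands be $\kappa$-closed and well met.

It even suffices that they be well met, countably closed and ${<}\kappa$-strategically closed. The first two properties give $(*)$. The third is preserved by ${<}\kappa$-support iterations and implies that no new ${<}\kappa$-sequences of ordinals are added \cite{Cu}, so Theorem~\ref{new} applies. In \cite[Section~4]{CDN} this extension is sketched by a further argument, under the additional hypothesis of a strategy producing greatest lower bounds at move $\omega$. Neither that argument nor that hypothesis is needed.

\end{document}
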